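\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of the integral formula for the metric volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\psi$ and $\varphi$ be continuous metrics on a big line bundle over a
complex projective manifold. A theorem of Witt Nystr\"om computes their metric
volume by integrating $c[\varphi]-c[\psi]$ over the Okounkov body, where $c$ is
the Chebyshev transform. We give a short, self-contained proof, including the
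construction of the transform. It consists of rounding the coefficients of one
positive linear combination, and of slicing the unit ball of the supremum norm
one coordinate at a time. It needs no structure theory of semigroups, no
Bernstein-Markov measures and no auxiliary Hermitian norms.
\end{abstract}

\noindent Class. math.: 32U20, 14C20, 52A41

\tableofcontents

\section{Introduction}

In \cite{LM} and \cite{KK} Lazarsfeld-Musta\c{t}\u{a} and Kaveh-Khovanskii,
following Okounkov \cite{Ok}, showed that the growth of the spaces of sections of
a big line bundle is measured by the volume of a convex body. In \cite{WN} Witt
Nystr\"om proved a metric version of this, in which the growth of balls of
sections is measured by an integral over the same body. The purpose of this paper
is to simplify the proof of his theorem.

Let $X$ be a connected complex projective manifold of dimension $n\geq 1$ and $L$
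a holomorphic line bundle on $X$. Tensor products and metrics are written
additively. We put $N_k:=\dim H^0(kL)$ and assume throughout that $L$ is big,
i.e.\ that $\vol(L):=\limsup n!N_k/k^n$ is positive.

We first recall the Okounkov body. Fix holomorphic coordinates $z_1,\dots,z_n$
centered at a point $p$, and a trivialization of $L$ near $p$. A nonzero section
$s\in H^0(kL)$ then has a Taylor series $\sum a_\alpha(s)z^\alpha$, and $v(s)$
denotes the lexicographically first $\alpha$ with $a_\alpha(s)\neq0$. Since
$v(ss')=v(s)+v(s')$, the sets $\Gamma_k:=v(H^0(kL)\setminus\{0\})$ form a
semigroup
$$\Gamma(L):=\{(\alpha,k): k\geq1,\ \alpha\in\Gamma_k\}\subseteq\N^{n+1}.$$
The Okounkov body $\Delta(L)\subseteq\R^n$ is the closed convex hull of
$\bigcup_{k\geq1}\frac1k\Gamma_k$.

In \cite{WN} the coordinates take the place of a flag of subvarieties. We will use
only one consequence of this, which we prove in Lemma \ref{flag}:
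\begin{equation}\label{G}
\Gamma(L)\textrm{ generates }\Z^{n+1}\textrm{ as a group.}\tag{G}
\end{equation}
The proof in \cite{WN} relies on (\ref{G}) as well (Lemma 4.5 and Remark 4.6
there). No generality is lost by assuming it, because the integral formula is
false for every coordinate system violating (\ref{G}), see Remark \ref{sharp}.

A continuous metric $\psi$ on $L$ gives the norm
$\|s\|_{k\psi}:=\sup_X|s|e^{-k\psi/2}$ on $H^0(kL)$. For $\alpha\in\Gamma_k$ let
$A_{\alpha,k}$ be the set of $s\in H^0(kL)$ with $v(s)=\alpha$ and
$a_\alpha(s)=1$. The discrete Chebyshev transform of $\psi$ is the function
$$F[\psi](\alpha,k):=\inf\{\ln\|s\|^2_{k\psi}:s\in A_{\alpha,k}\}$$
on $\Gamma(L)$. The Chebyshev transform $c[\psi]$ is defined by the following
statement.

\begin{theorem}[Witt Nystr\"om]\label{existence}
Assume (\ref{G}). There is a convex function $c[\psi]:\Delta(L)^\circ\to\R$ such
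that
$$\lim_{k\to\infty}\frac1kF[\psi](\alpha_k,k)=c[\psi](x)$$
whenever $\alpha_k\in\Gamma_k$ and $\alpha_k/k\to x\in\Delta(L)^\circ$.
\end{theorem}

Let $\mathcal{B}(k\psi)$ be the closed unit ball of $\|\cdot\|_{k\psi}$. The
metric volume, which goes back to Berman-Boucksom \cite{BB}, is
$$\vol(L,\psi,\varphi):=\lim_{k\to\infty}\mathcal{L}_k(\psi,\varphi),\qquad
\mathcal{L}_k(\psi,\varphi):=\frac{n!}{k^{n+1}}
\ln\frac{\vol\mathcal{B}(k\psi)}{\vol\mathcal{B}(k\varphi)},$$
where both balls are measured with the same Lebesgue measure on
$H^0(kL)$.\footnote{The constant is printed as $n!/(2k^{n+1})$ in \cite{WN}. Since
$\mathcal{B}(k(\varphi+1))=e^{k/2}\mathcal{B}(k\varphi)$, the volume ratio for
$\psi=\varphi+1$ is $e^{kN_k}$. The normalization
$\vol(L,\varphi+1,\varphi)=\vol(L)$ used there thus requires the constant given
here.} The main theorem of \cite{WN} reads as follows.

\begin{theorem}[Witt Nystr\"om]\label{main}
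Assume (\ref{G}). For any two continuous metrics $\psi$ and $\varphi$ on $L$ the
limit defining the metric volume exists, and
\begin{equation}\label{formula}
\vol(L,\psi,\varphi)=n!\int_{\Delta(L)^\circ}(c[\varphi]-c[\psi])\,d\lambda,
\end{equation}
with $\lambda$ the Lebesgue measure of $\R^n$.
\end{theorem}

There are two things to prove: that $F[\psi]$ has a scaling limit, and that its
values determine the volume of $\mathcal{B}(k\psi)$ to leading order.

For the first, \cite{WN} extends a method of Zaharjuta \cite{Zah}. One proves
linear upper bounds on subcones, compares two sequences with the same limiting
direction, and deduces semicontinuity and then convexity of the limit.
Khovanskii's theorem \cite{Kh} on finitely generated semigroups is applied several
times along the way. Boucksom recast the result as a general Fekete lemma, see
\cite[Theorem 6.2]{KMS} and \cite{Bou}. Boucksom-Chen \cite{BC} and Chen-Maclean
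\cite{CM} instead count the points in a family of subsemigroups. These treatments
also rest on Khovanskii's theorem.

We reverse the order of the argument. The limit is written down in advance as an
infimum over positive linear combinations, which makes it convex and hence
continuous. Rounding the coefficients of one nearly optimal combination then shows
both that a given lattice point lies in the semigroup and that the function has
the right size there (Proposition \ref{fekete}). This one step replaces both
Khovanskii's theorem and Zaharjuta's argument. Its ingredients are old. The
infimum is the usual formula for the convex hull of a function \cite{Rock}, and
taking integer parts and correcting by a group relation is the device behind
Khovanskii's theorem itself. The saving comes from applying that device to a
nearly optimal combination with all coefficients strictly positive.

For the second, \cite{WN} passes to $L^2$-norms through the Bernstein-Markov
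property and computes Gram determinants. Yuan \cite{Yuan} does likewise in the
arithmetic case. Chen-Maclean \cite{CM} and Boucksom-Eriksson \cite{BE} treat
general norms, by comparison with Hermitian ones at the price of an error
$O(N_k\log N_k)$. Theirs is the closest earlier approach, and it already shows
that Bernstein-Markov measures can be avoided. We get an error of the same order
directly from Fubini's theorem and the triangle inequality (Lemma \ref{ball}).
This estimate is the analogue for volumes of Zaharjuta's comparison of Vandermonde
determinants with products of Chebyshev constants, and is of a kind familiar from
the geometry of numbers.

No result about Okounkov bodies is assumed. From algebraic geometry we use the
existence of smooth sufficiently ample divisors, and the bound
$\dim H^0(Y,kM)=O(k^{\dim Y})$ for a line bundle $M$ on a projective manifold $Y$
\cite{PAG}. From convexity we use that a convex set in $\R^d$ has the same
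interior as its closure and a boundary of measure zero, and that a finite convex
function on an open convex set is continuous. The other results of \cite{WN},
such as the differentiability of the metric volume, are not treated here.

\subsection{Organization}

Section 2 contains the rounding argument. In section 3 we derive the basic
properties of the Okounkov body, and in section 4 we prove Theorem
\ref{existence}. The volume of a unit ball is estimated in section 5, and Theorem
\ref{main} is proved in section 6. Section 7, which is not part of the proof,
recovers the formula for $\vol(L)$ and shows that (\ref{G}) is necessary.

\section{Subadditive functions on semigroups}

Let $\Gamma\subseteq\N^d$ be a semigroup generating the group $\Z^d$, and let
$\Sigma$ be the closed convex cone that it spans. Let $F:\Gamma\to\R$ be
subadditive, i.e.\ $F(\gamma+\gamma')\leq F(\gamma)+F(\gamma')$, and assume that
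$F\geq\ell$ for some linear function $\ell$.

By a \emph{representation} of $y\in\R^d$ we mean a finite sum
$y=\sum t_i\gamma_i$ with $\gamma_i\in\Gamma$ and real $t_i>0$. Its \emph{cost} is
$\sum t_iF(\gamma_i)$. For $y\in\Sigma^\circ$ let $c(y)$ be the infimum of the
costs of all representations of $y$.

\begin{proposition}\label{fekete}
The function $c$ is finite and convex on $\Sigma^\circ$. If $u_k\in\Z^d$ and
$u_k/k\to y\in\Sigma^\circ$, then $u_k\in\Gamma$ for all large $k$, and
$F(u_k)/k\to c(y)$.
\end{proposition}

\begin{proof}
The points that have a representation form a convex set with closure $\Sigma$, so
they include $\Sigma^\circ$. Any representation of $y$ costs at least $\ell(y)$.
Hence $c$ is finite. A convex combination of two representations is a
representation, so $c$ is convex, and thus continuous.

Fix $\delta>0$ and elements $\beta_1,\dots,\beta_q\in\Gamma$ generating $\Z^d$. By
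continuity, for small $\varepsilon>0$ the point $y':=y-\varepsilon\sum\beta_j$ lies
in $\Sigma^\circ$ and satisfies $c(y')+\varepsilon\sum F(\beta_j)<c(y)+\delta$.
Adding the terms $\varepsilon\beta_j$ to a nearly optimal representation of $y'$
we get
$$y=\sum_{i=1}^rt_i\gamma_i,\qquad t_i>0,\qquad
\sum_{i=1}^rt_iF(\gamma_i)<c(y)+\delta,$$
where now $\gamma_1,\dots,\gamma_r$ generate $\Z^d$.

Write each standard basis vector of $\Z^d$, once and for all, as an integer
combination of the $\gamma_i$. The integer vector
$u_k-\sum\lfloor kt_i\rfloor\gamma_i$ has size $o(k)$, so it is then an integer
combination of the $\gamma_i$ with coefficients $o(k)$. Therefore
$$u_k=\sum_{i=1}^rm_{i,k}\gamma_i,\qquad m_{i,k}\in\Z,\qquad
\frac{m_{i,k}}{k}\to t_i>0.$$
For large $k$ all the $m_{i,k}$ are positive. Thus $u_k\in\Gamma$, and
$$c\Big(\frac{u_k}{k}\Big)\leq\frac{F(u_k)}{k}\leq
\sum_{i=1}^r\frac{m_{i,k}}{k}F(\gamma_i).$$
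The first inequality holds because $\frac1k\cdot u_k$ is a representation, and the
second by subadditivity. The left side tends to $c(y)$ and the right side to a
number less than $c(y)+\delta$. As $\delta$ was arbitrary, we are done.
\end{proof}

\begin{remark}
The function $c$ is convex, one-homogeneous and at most $F$ on
$\Gamma\cap\Sigma^\circ$. Any function $h$ on $\Sigma^\circ$ with these properties
satisfies $h(y)=\lim h(u_k)/k\leq c(y)$. So $c$ is the convex envelope of $F$ in
the sense of \cite[Section 3]{WN}.
\end{remark}

\section{The Okounkov body of a line bundle}

The facts in this section are known, see \cite{LM,KK,Bou}. The first two proofs
are the standard ones, the second being Kodaira's argument. The idea of deducing
boundedness from the growth of $N_k$ is also found in \cite{KK,Bou}.

\begin{lemma}\label{coefficients}
The map $s\mapsto(a_\alpha(s))_{\alpha\in\Gamma_k}$ is an isomorphism from
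$H^0(kL)$ to $\C^{\Gamma_k}$. In particular $\#\Gamma_k=N_k$.
\end{lemma}

\begin{proof}
Sections with distinct values of $v$ are linearly independent, so
$\#\Gamma_k\leq N_k$. The map is injective since $a_{v(s)}(s)\neq0$ for $s\neq0$.
\end{proof}

\begin{lemma}\label{flag}
Suppose that the coordinates come from a flag, i.e.\ that each set
$\{z_1=\dots=z_i=0\}$ agrees near $p$ with an algebraic subvariety $Y_i$ of $X$.
Then (\ref{G}) holds.
\end{lemma}

\begin{proof}
Since $Y_i$ is smooth at $p$ and $\partial/\partial z_i$ is not tangent to it,
there is a rational function $f_i$, regular at $p$ and vanishing on $Y_i$ near
$p$, with $\partial f_i/\partial z_i(p)\neq0$. The monomials preceding $z_i$ are
those in $z_{i+1},\dots,z_n$ alone, and they do not occur in $f_i$. So $v(f_i)$ is
the standard basis vector $e_i$.

Let $D$ be an effective divisor bounding the poles of all the $f_i$. Choose a
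smooth very ample divisor $H$ such that $H-D$ and $H+L$ have nonzero sections. For
some $m\geq1$ the bundle $mL-H$ has a nonzero section, for otherwise restriction
to $H$ would be injective on each $H^0(mL)$, giving $N_m=O(m^{n-1})$. Hence $mL-D$
and $(m+1)L$ have nonzero sections.

The former gives $0\neq s\in H^0(mL)$ with $f_is\in H^0(mL)$ for all $i$. The group
generated by $\Gamma(L)$ therefore contains $(v(f_is),m)-(v(s),m)=(e_i,0)$. It also
contains elements with last coordinates $m$ and $m+1$, so it is $\Z^{n+1}$.
\end{proof}

From now on we assume (\ref{G}). Then the cone $\Sigma$ spanned by $\Gamma(L)$ has
nonempty interior, and this interior is the open cone over
$\Delta(L)^\circ\times\{1\}$. Taking integer parts coordinatewise, put
$$E_k:=\{x\in\R^n:\lfloor kx\rfloor\in\Gamma_k\}.$$
This is a disjoint union of $N_k$ cubes of side $1/k$, and each of its points is
within distance $\sqrt n/k$ of $\Delta(L)$.

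\begin{lemma}\label{cubes}
Each $x\in\Delta(L)^\circ$ lies in $E_k$ for all large $k$, and $\Delta(L)$ is
bounded.
\end{lemma}

\begin{proof}
The first claim is Proposition \ref{fekete} with $F=0$ and
$u_k=(\lfloor kx\rfloor,k)$. Fatou's lemma then gives
$$\lambda(\Delta(L)^\circ)\leq\liminf\lambda(E_k)=\liminf N_k/k^n<\infty.$$
A nonempty open convex set of finite volume is bounded, since the convex hull of a
fixed ball and a distant point has large volume.
\end{proof}

\section{The Chebyshev transform}

To apply Proposition \ref{fekete} to $F[\psi]$ we check its two hypotheses, as in
\cite[Section 5]{WN}.

\begin{proof}[Proof of Theorem \ref{existence}]
Take a closed polydisc $P=\{|z_i|\leq\rho\}$ on which the coordinates and the
trivialization are defined, and let $M$ be an upper bound on $P$ for the local
weight of $\psi$. For $s\in A_{\alpha,k}$ Cauchy's inequality for the coefficient
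$a_\alpha(s)=1$ gives
$$\rho^{2|\alpha|}\leq\sup_P|s|^2\leq e^{kM}\|s\|^2_{k\psi},$$
where $|\alpha|$ is the sum of the entries of $\alpha$. So $F[\psi]$ is bounded
below by the linear function $2|\alpha|\ln\rho-kM$.

If $s\in A_{\alpha,k}$ and $s'\in A_{\beta,l}$, then $ss'\in A_{\alpha+\beta,k+l}$
and $\|ss'\|_{(k+l)\psi}\leq\|s\|_{k\psi}\|s'\|_{l\psi}$. So $F[\psi]$ is
subadditive. Now apply Proposition \ref{fekete} with $u_k=(\alpha_k,k)$, and put
$c[\psi](x):=c(x,1)$.
\end{proof}

\section{The volume of a unit ball}

\begin{lemma}\label{ball}
Let $B$ be the closed unit ball of a norm on $\C^N$. Let $\tau_j>0$ be the least
norm of a vector of the form $(0,\dots,0,1,*,\dots,*)$, with the $1$ in position
$j$. Then
$$\prod_{j=1}^N\frac{\pi}{N^2\tau_j^2}\leq\vol B\leq
\prod_{j=1}^N\frac{4\pi}{\tau_j^2}.$$
\end{lemma}

\begin{proof}
Let $b_j$ be a vector of this form with norm $\tau_j$. The map
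$a\mapsto\sum a_jb_j$ is triangular with ones on the diagonal, so it preserves
volume. By the triangle inequality it sends the polydisc
$\{|a_j|\leq1/(N\tau_j)\}$ into $B$. This is the lower bound.

Let $B_j\subseteq\C^j$ be the projection of $B$ to the first $j$ coordinates. If
$w,w'\in B$ agree in their first $j-1$ coordinates, then
$$\tau_j|w_j-w_j'|\leq\|w-w'\|\leq2.$$
Thus each fiber of $B_j\to B_{j-1}$ lies in a disc of radius $2/\tau_j$. By
Fubini's theorem $\vol B_j\leq4\pi\tau_j^{-2}\vol B_{j-1}$, where $\vol B_0=1$.
This gives the upper bound.
\end{proof}

\begin{corollary}\label{sum}
Whenever $N_k\geq1$,
$$\Big|\ln\frac{\vol\mathcal{B}(k\psi)}{\vol\mathcal{B}(k\varphi)}
-\sum_{\alpha\in\Gamma_k}(F[\varphi]-F[\psi])(\alpha,k)\Big|\leq2N_k\ln(2N_k).$$
\end{corollary}

\begin{proof}
Identify $H^0(kL)$ with $\C^{N_k}$ by Lemma \ref{coefficients}, listing $\Gamma_k$
in increasing order. The first nonzero coordinate of a section $s$ is the one
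indexed by $v(s)$. So if $\alpha$ is the $j$th element of $\Gamma_k$, then
$A_{\alpha,k}$ is exactly the set of vectors defining $\tau_j$, and for the norm
$\|\cdot\|_{k\psi}$ we have $\ln\tau_j^2=F[\psi](\alpha,k)$. By Lemma \ref{ball},
$$N_k\ln\frac{\pi}{N_k^2}\leq
\ln\vol\mathcal{B}(k\psi)+\sum_{\alpha\in\Gamma_k}F[\psi](\alpha,k)
\leq N_k\ln(4\pi).$$
The same holds for $\varphi$, and we subtract.
\end{proof}

\section{Proof of main theorem}

As in \cite{WN}, the last step is dominated convergence.

\begin{proof}[Proof of Theorem \ref{main}]
Define a step function $h_k$ on $\R^n$ by
$$h_k(x):=\frac1k(F[\varphi]-F[\psi])(\lfloor kx\rfloor,k)
\qquad\textrm{for }x\in E_k,$$
and $h_k:=0$ outside $E_k$. Since $N_k=O(k^n)$, Corollary \ref{sum} says that
$$\mathcal{L}_k(\psi,\varphi)=n!\int_{\R^n}h_k\,d\lambda
+O\Big(\frac{\ln k}{k}\Big).$$

Let $C:=\sup_X|\psi-\varphi|$. For each $s\neq0$ the numbers
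$\ln\|s\|^2_{k\psi}$ and $\ln\|s\|^2_{k\varphi}$ differ by at most $kC$, so
$|h_k|\leq C$. As $\Delta(L)$ is bounded, all the $h_k$ vanish outside one bounded
set.

If $x\in\Delta(L)^\circ$, then $h_k(x)\to c[\varphi](x)-c[\psi](x)$ by Lemma
\ref{cubes} and Theorem \ref{existence}. If $x\notin\Delta(L)$, then $x\notin E_k$
and $h_k(x)=0$ for large $k$. The boundary of $\Delta(L)$ has measure zero, so
dominated convergence gives
$$\lim_{k\to\infty}\mathcal{L}_k(\psi,\varphi)
=n!\int_{\Delta(L)^\circ}(c[\varphi]-c[\psi])\,d\lambda,$$
as claimed.
\end{proof}

\begin{remark}
Continuity of the metrics was used only to know that their local weights are
locally bounded. Special properties of the lexicographic order were used only in
Lemma \ref{flag}. The proof therefore also covers bounded metrics, and any
additive well-ordering of $\N^n$ for which (\ref{G}) holds.
\end{remark}

\section{The volume of a line bundle}

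For $\psi=\varphi+1$ we have $(F[\varphi]-F[\psi])(\alpha,k)=k$ and
$\mathcal{L}_k(\psi,\varphi)=n!N_k/k^n$. In this case (\ref{formula}) reads
\begin{equation}\label{volume}
\lim_{k\to\infty}\frac{N_k}{k^n}=\lambda(\Delta(L)^\circ).
\end{equation}
This is Theorem A of \cite{LM}, which was not used above.

\begin{remark}\label{sharp}
Condition (\ref{G}) can fail for coordinates that do not come from a flag. Take
$\mathcal{O}(1)$ on $\mathbb{P}^2$, with affine coordinates $(\xi,\eta)$, and let
$z_1=\eta+1-e^\xi$, $z_2=\xi$. No nonzero polynomial vanishes identically on
$\{z_1=0\}$. Hence $v$ takes its values in $\{0\}\times\N$ and $\Delta(L)^\circ$ is
empty.

In general, the special case (\ref{volume}) of the theorem already implies
(\ref{G}). Indeed it gives $0<\lambda(\Delta(L)^\circ)<\infty$. So $\Delta(L)$ is
bounded, and $\Gamma(L)$ generates a lattice of some finite index $I$ in
$\Z^{n+1}$. Counting the points of this lattice in the cone over
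$\Delta(L)\times\{1\}$ up to height $K$ gives
$$\sum_{k=1}^KN_k\leq\Big(\frac1I+o(1)\Big)\lambda(\Delta(L))\frac{K^{n+1}}{n+1}.$$
By (\ref{volume}) the left side is asymptotic to
$\lambda(\Delta(L))K^{n+1}/(n+1)$, so $I=1$. Thus Theorem \ref{main} covers every
coordinate system in which its conclusion is true.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} R. Berman and S. Boucksom, \emph{Growth of balls of holomorphic
sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem{Bou} S. Boucksom, \emph{Corps d'Okounkov}, S\'eminaire Bourbaki,
exp. 1059, Ast\'erisque 361 (2014).

\bibitem{BC} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear
series}, Compos. Math. 147 (2011), 1205--1229.

\bibitem{BE} S. Boucksom and D. Eriksson, \emph{Spaces of norms, determinant of
cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021);
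arXiv:1805.01016.

\bibitem{CM} H. Chen and C. Maclean, \emph{Distribution of logarithmic spectra of
the equilibrium energy}, Manuscripta Math. 146 (2015); arXiv:1304.5842.

\bibitem{KK} K. Kaveh and A. G. Khovanskii, \emph{Newton-Okounkov bodies,
semigroups of integral points, graded algebras and intersection theory}, Ann. of
Math. 176 (2012), 925--978.

\bibitem{Kh} A. G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and
sums of finite sets}, Funct. Anal. Appl. 26 (1992), 276--281.

\bibitem{KMS} A. K\"uronya, C. Maclean and T. Szemberg, \emph{Functions on
Okounkov bodies coming from geometric valuations}, with an appendix by
S. Boucksom, arXiv:1210.3523.

\bibitem{PAG} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer,
2004.

\bibitem{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Convex bodies associated
to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

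\bibitem{Ok} A. Okounkov, \emph{Brunn-Minkowski inequality for multiplicities},
Invent. Math. 125 (1996), 405--411.

\bibitem{Rock} R. T. Rockafellar, \emph{Convex analysis}, Princeton University
Press, 1970.

\bibitem{WN} D. Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the
Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 1111--1161. References
are to the version arXiv:0903.5167.

\bibitem{Yuan} X. Yuan, \emph{On volumes of arithmetic line bundles II},
arXiv:0909.3680.

\bibitem{Zah} V. P. Zaharjuta, \emph{Transfinite diameter, \v{C}eby\v{s}ev
constants, and capacity for compacta in $\C^n$}, Math. USSR Sb. 25 (1975),
350--364.

\end{thebibliography}

\end{document}
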